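\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\title[The hyperbolic torsion polynomial of an amphicheiral knot]{The sign of the hyperbolic torsion polynomial of an amphicheiral knot}
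\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield, Friedl and Jackson showed that the hyperbolic torsion polynomial of an amphicheiral knot has real coefficients, and asked whether its top coefficient is always positive. We show that it is not: infinitely many strongly positive amphicheiral hyperbolic knots of genus $6$ have a polynomial of degree $22$ with negative top coefficient. We find the sign by splitting a torsion into two real factors, one for each character of a half-turn; a similar splitting appears in Conant's proof of the mod 4 Kawauchi conjecture. For negative amphicheiral knots we prove that the top coefficient is positive exactly when the degree is $2$ modulo $4$, and in particular whenever the polynomial detects the genus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
An oriented knot $K\subset S^3$ is \emph{positive amphicheiral} if some orientation-reversing diffeomorphism of $S^3$ preserves $K$ and its orientation. It is \emph{negative amphicheiral} if some such diffeomorphism preserves $K$ and reverses its orientation. The word \emph{strongly} is added when the diffeomorphism is an involution, and \emph{amphicheiral} alone means either kind.

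If $K$ is hyperbolic, its holonomy lifts to $\SL(\C)$. The Reidemeister torsion of this lift, twisted by the abelianization, is the \emph{hyperbolic torsion polynomial} $\T_K(t)\in\C[t^{\pm1}]$ of Dunfield, Friedl and Jackson \cite{DFJ}. It satisfies $\T_K(t^{-1})=\T_K(t)$ and has no indeterminacy, not even a sign. Its degree (top exponent minus bottom exponent) is at most $4g(K)-2$. For fibered knots this bound is attained and the top coefficient is $1$. Mirroring conjugates the coefficients, so $\T_K$ is real when $K$ is amphicheiral. After computing $\T_K$ for all hyperbolic knots with at most 15 crossings, they posed the following as the sixth of their open problems.

\begin{question}[{\cite[\S1]{DFJ}}]\label{q:main}
If $K$ is amphicheiral, must the top coefficient of $\T_K$ be positive?
\end{question}

Later work on the top coefficient has concentrated on when it vanishes or equals $1$. Friedl and Kim \cite{FK} and Agol and Dunfield \cite{AD} tie the degree bound to the twisted homology of the complement of a Seifert surface, and \cite{AD} proves that the bound is attained for a large class of knots. Kim and Morifuji \cite{KM} study the characters whose polynomial is monic. We know of no earlier result on the sign. For the ordinary Alexander polynomial, the effect of amphicheirality goes back to Hartley and Kawauchi \cite{HK,H}, and the leading coefficient is studied in \cite{CM}.

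\subsection{Main results}
The answer to Question~\ref{q:main} is no.

\begin{theorem}[Theorem~\ref{thm:positive}]\label{thm:A}
There are infinitely many strongly positive amphicheiral hyperbolic knots $K\subset S^3$ of genus $6$ for which $\T_K$ has degree $22$ and negative top coefficient.
\end{theorem}

The other kind of amphicheirality does control the sign.

\begin{theorem}[Theorem~\ref{thm:negative}]\label{thm:B}
If $K$ is hyperbolic and negative amphicheiral, then $\T_K(t)\le0$ for all real $t<0$. Consequently the top coefficient of $\T_K$ is positive if and only if $\deg\T_K\equiv2\pmod4$. In particular, it is positive if $\deg\T_K=4g(K)-2$.
\end{theorem}

An amphicheiral knot which is invertible is negative amphicheiral, so the two theorems combine as follows.

\begin{corollary}\label{cor:invertible}
The knots of Theorem~\ref{thm:A} are not invertible.
\end{corollary}

Thus $\T_K$ can distinguish between the kinds of amphicheirality, although it does not depend on the orientation of $K$. The third problem of \cite[\S1]{DFJ} asks whether $\T_K$ carries any information about symmetries beyond chirality, and this shows that it does.

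The final factorization in the proof of Theorem~\ref{thm:A} resembles one of Conant \cite{Con}. For a knot invariant under a rotary reflection of order at least $4$, he passes to a link with one more component. Its Alexander polynomial splits over the two characters of the half-turn, and the orientation-reversing symmetry puts each factor in a symmetric normal form. The outcome is a difference of squares $M^2-4E^2$. Conant reduces this modulo $4$, where the second square disappears. We work over $\R$, and arrange for the second square to be the larger.

Our knots $K_n$ are Dehn fillings of the exterior of one link $L$. They are invariant under the rotary reflection $\rho=hr$ of order $2$, where $h$ is a half-turn and $r$ is a reflection. The link $L$ is invariant under $h$ and $r$ separately. As $n\to\infty$ the holonomy of $K_n$ converges to that of $L$, so in the limit we may split over the characters of $h$. The parity of $n$ decides which lift to $\SL(\C)$ appears in the limit, and we take $n$ odd.

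\subsection{Examples}
The figure-eight knot is negative amphicheiral and has $\T_K=t-4+t^{-1}$, which is indeed negative for $t<0$. By \cite{DFJ}, every hyperbolic knot with at most 15 crossings has $\deg\T_K=4g(K)-2$. So Theorem~\ref{thm:B} accounts for the positive sign of all the negative amphicheiral knots in that range. The knots $K_n$ are described explicitly in \S\ref{sec:link}. We prove that they have the stated properties for all sufficiently large odd $n$, but we do not give a numerical bound for $n$.

\subsection{More detail on the positive case}
The proof needs no computer calculation, and it does not need the hyperbolic structure of $L$ explicitly. Up to a positive factor, the top coefficient of $\T_{K_n}$ is a determinant $\D(\alpha_n)$ depending continuously on the lifted holonomy $\alpha_n$ (Proposition~\ref{prop:top}). The limit has a closed form.

\begin{proposition}[Proposition~\ref{prop:limit}]
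As $n\to\infty$ through odd integers,
\[
\D(\alpha_n)\longrightarrow 4^8\,(1-ka)(1+ka)
\]
for real numbers $k$ and $a$ with $|k|>1$ and $|a|\ge1$.
\end{proposition}

The two inequalities say only that one element of the link group is loxodromic and that another is not elliptic.

\section{A difference of squares}\label{sec:algebra}

We isolate the matrix identity that produces the sign. Let $\Theta=\operatorname{diag}(1,-1)$.

\begin{lemma}\label{lem:squares}
Let $\mu\in\SL(\R)$ have trace $2$, write $\mu-1=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, and put $\mu'=\Theta\mu\Theta$.
\begin{enumerate}
\item For every $k\in\R$,
\[
\det\begin{pmatrix}1&-\frac k2(\mu-1)\\[2pt]-\frac k2(\mu'-1)&1\end{pmatrix}=(1-ka)(1+ka).
\]
\item If $\mu$ and $\mu'$ do not commute and $\mu\mu'^{-1}$ is not elliptic, then $|a|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The block matrix commutes with the involution $(\xi,\xi')\mapsto(\Theta\xi',\Theta\xi)$. On the eigenspace $\xi'=\pm\Theta\xi$ it acts by $1\mp\frac k2(\mu-1)\Theta$. The matrix $(\mu-1)\Theta$ has rank at most one and trace $2a$, so the determinants on the two eigenspaces are $1\mp ka$.

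(2) We have $a^2+bc=0$ and $\mu'^{-1}=1-(\mu'-1)$. Hence
\[
\tr(\mu\mu'^{-1})=2-\tr\big((\mu-1)(\mu'-1)\big)=2-4a^2 .
\]
If $a=0$, then $\mu'=\mu^{-1}$ commutes with $\mu$. If $0<|a|<1$, the trace lies in $(-2,2)$ and $\mu\mu'^{-1}$ is elliptic.
\end{proof}

\section{Conventions on torsion}\label{sec:conventions}

For a finite CW pair $(Y,Y_0)$ and a two-dimensional representation $\beta$ of $\pi_1Y$, write $\tau(Y,Y_0;\beta)$ for the Reidemeister torsion in the convention of \cite{Tur}. It is $0$ if the twisted complex is not acyclic. Reordering or reorienting cells changes $\tau$ by a factor $(\pm1)^2=1$, and changing the lift of a cell multiplies it by a value of $\det\beta$. So $\tau$ has no indeterminacy when $\beta$ takes values in $\SL(\C)$. For the same reason we will be free to permute the $2\times2$ block rows and block columns of a determinant.

Let $X$ be the exterior of a hyperbolic knot $K$, and let $\phi\colon\pi_1X\to\Z$ be the abelianization. Let $\alpha$ be the lift of the holonomy with trace $2$ on a meridian, and put $\alpha_t=t^\phi\alpha$. Then $\tau(X;\alpha_t)$ is a nonzero Laurent polynomial, well defined up to \emph{even} powers of $t$, and by \cite[\S2]{DFJ}
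\begin{equation}\label{eq:def}
\T_K(t)=t^{\,l}\,\tau(X;\alpha_t).
\end{equation}
Here $l$ is an integer that makes the right side symmetric. It depends on the lifts of the cells, but the same $l$ works for all representations into $\SL(\C)$. For the trivial representation, the torsion is an even power of $t$ times $\Delta_K(t)^2/(t-1)^2$, where $\Delta_K$ is the symmetric Alexander polynomial. It follows that $l$ is odd.

The next three lemmas are known. For the first, compare \cite{FK} and \cite[\S3]{AD}.

\begin{lemma}\label{lem:top}
Let $F$ be a Seifert surface of genus $g$ for $K$. Let $N$ be $X$ cut along $F$, and let $F^\pm\subset\partial N$ be the two copies of $F$. If $\tau(N,F^+;\alpha)\ne0$, then it is the top coefficient of $\T_K$, and $\deg\T_K=4g-2$. In particular $g(K)=g$.
\end{lemma}

\begin{proof}
The based complex of $X$ is the mapping cone of $\iota_--t\iota_+\colon C_*(F;\alpha)\to C_*(N;\alpha)$, where $\iota_\pm$ are the inclusions. The representation $\alpha$ is self-dual, so by Poincar\'e duality $(N,F^-)$ is acyclic along with $(N,F^+)$. Hence the torsion of the cone tends to $\tau(N,F^-;\alpha)\neq0$ as $t\to0$. Dividing the map by $-t$ divides the torsion by $(-t)^{-2\chi(F)}=t^{4g-2}$. So the torsion is asymptotic to $t^{4g-2}\tau(N,F^+;\alpha)$ as $t\to\infty$. The last claim follows from $\deg\T_K\le4g(K)-2$.
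\end{proof}

Now let $M$ be the exterior of a hyperbolic link in $S^3$. The lifts of its holonomy differ by characters $H_1(M)\to\{\pm1\}$. So there is exactly one lift with any prescribed traces $\pm2$ on the meridians. On each peripheral subgroup, half the trace is a homomorphism to $\{\pm1\}$. For the following two facts see \cite{Cal} and \cite[\S3]{MP}.

\begin{lemma}\label{lem:parity}
Fix a lift of the holonomy of $M$. Let $S\subset M$ be a properly embedded compact orientable surface whose boundary curves are essential in $\partial M$. Then the number of boundary curves of $S$ with trace $+2$ is even.
\end{lemma}

\begin{proof}
The frame bundle of $\Hyp$ is $\PSL(\C)$, so a lift is a spin structure on $M$. Along a straight curve in a cusp torus, the frame adapted to the curve and the torus moves by a path of translations. This lifts to a path of unipotent matrices, which closes up in the spin bundle exactly when the curve has trace $+2$. The curves of trace $+2$ are therefore those that inherit the nonbounding spin structure of the circle. The boundary of a compact spin surface has an even number of these.
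\end{proof}

\begin{lemma}\label{lem:filling}
Let $\alpha_\infty$ be a lift of the holonomy of $M$. On each of some of the cusps, choose a sequence of distinct slopes, all of trace $-2$. Then the corresponding fillings $M_n$ are hyperbolic for large $n$, and the cores of the filling solid tori are loxodromic. The holonomies of the $M_n$ have lifts $\alpha_n$ that converge to $\alpha_\infty$ on $\pi_1M$.
\end{lemma}

\begin{proof}
Thurston's Dehn filling theorem \cite[Ch.~5]{Thu} gives all of this in $\PSL(\C)$. Moreover each filling slope has complex length $2\pi i$, where complex lengths are continued from their value $0$ at the complete structure. Lift the deformations continuously, starting from $\alpha_\infty$. A filling slope then has eigenvalue $(-1)e^{\pi i}=1$, so it is sent to the identity. Hence the lifts descend to $\pi_1M_n$.
\end{proof}

\section{A link with a rotary reflection}\label{sec:link}

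View $S^3$ as $\R^3\cup\{\infty\}$, and set
\[
r(x,y,z)=(x,y,-z),\qquad R(x,y,z)=(x,-y,z),\qquad h(x,y,z)=(-x,-y,z).
\]
These generate a group $(\Z/2)^3$, and $\rho=hr$ is the rotary reflection of order $2$. Every choice in the next construction is made invariantly under this group.

Let $G$ be the graph in the plane $z=0$ shown in Figure~\ref{fig:graph}. Its vertices $v_-,v_0,v_+$ lie on the $x$-axis. Three edges join $v_0$ to each of $v_\pm$, and two edges join $v_+$ to $v_-$. The faces are the triangles $f,f'$, the bigons $m_\pm,m'_\pm$, and the outer bigon $o$. The reflection $R$ exchanges each primed face with its unprimed partner. We call the two edges on the $x$-axis \emph{middle edges}, and the six edges of $f$ and $f'$ \emph{side edges}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.8pt,scale=0.95]
\draw (-2.6,0)--(2.6,0);
\draw (0,0) .. controls (0.7,1) and (1.9,1) .. (2.6,0);
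\draw (0,0) .. controls (0.7,-1) and (1.9,-1) .. (2.6,0);
\draw (0,0) .. controls (-0.7,1) and (-1.9,1) .. (-2.6,0);
\draw (0,0) .. controls (-0.7,-1) and (-1.9,-1) .. (-2.6,0);
\draw (-2.6,0) .. controls (-2.6,2.5) and (2.6,2.5) .. (2.6,0);
\draw (-2.6,0) .. controls (-2.6,-2.5) and (2.6,-2.5) .. (2.6,0);
\fill (0,0) circle (2.4pt);
\fill (2.6,0) circle (2.4pt);
\fill (-2.6,0) circle (2.4pt);
\node at (0,0.5) {$v_0$};
\node at (3.0,0) {$v_+$};
\node at (-3.0,0) {$v_-$};
\node at (0,1.3) {$f$};
\node at (0,-1.3) {$f'$};
\node at (1.3,0.35) {$m_+$};
\node at (1.3,-0.35) {$m'_+$};
\node at (-1.3,0.35) {$m_-$};
\node at (-1.3,-0.35) {$m'_-$};
\node at (2.6,1.7) {$o$};
\begin{scope}[shift={(4.4,-0.8)}]
\fill[gray!15] (0,0) rectangle (3.6,1);
\fill[gray!15] (4.2,0) rectangle (6,1);
\draw (0,0)--(3.6,0)--(3.6,1)--(0,1);
\draw (6,0)--(4.2,0)--(4.2,1)--(6,1);
\draw (0,1.7)--(6,1.7);
\draw[dashed] (1.5,-0.6)--(1.5,2.3);
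\fill (1.5,-0.6) circle (2pt);
\fill (1.5,2.3) circle (2pt);
\draw[dashed] (3.1,0.5)--(4.7,0.5);
\fill (3.1,0.5) circle (2pt);
\fill (4.7,0.5) circle (2pt);
\node at (0.7,0.5) {$u$};
\node at (2.3,0.5) {$s_e$};
\node at (5.4,0.5) {$u'$};
\node at (0.7,1.33) {$w_{e^-}$};
\node at (3.9,1.33) {$w_e$};
\node at (3.9,2.15) {$p$};
\node at (3.9,-0.45) {$q$};
\node at (1.5,2.65) {$B_e$};
\end{scope}
\end{tikzpicture}
\caption{Left: the graph $G$. Right: the plane near a side edge $e$, after $B_e$ has been slid off the slit. The gray region is bounded by $K_0$, and the line above it is $C$ or $C'$. The dashed segments lie in the discs bounded by $B_e$ (vertical) and $S_e$ (horizontal).}\label{fig:graph}
\end{figure}

\begin{definition}\label{def:link}
Thicken $G$ in the plane to a surface $F_G$, with a band for each edge. The link $L$ has the following seventeen components.
\begin{enumerate}
\item Cut a narrow slit across each of the six side bands. What remains of $F_G$ is a disc, and $K_0$ is its boundary.
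\item For each side edge $e$, let $S_e$ be a small circle perpendicular to the plane. It meets the plane at two points of the band, one on each side of the slit.
\item Let $C\subset f$ and $C'\subset f'$ be plane curves parallel to the corresponding boundary components of the uncut surface $F_G$.
\item For each of the eight edges $e$, let $B_e$ be a circle perpendicular to the plane that encircles the band once. For a side edge, $B_e$ is placed at the slit, passes around $S_e$, and also encircles the adjacent strand of $C$ or $C'$.
\end{enumerate}
Let $M$ be the exterior of $L$. Let $U$ be a regular neighborhood of $F_G$ in $S^3$ that contains $K_0$, $C$, $C'$ and the $S_e$, and misses the $B_e$.
\end{definition}

For a side edge, we can slide $B_e$ along the band and off the slit by an isotopy of $L$. Do this so that a counterclockwise walk around $f$ or $f'$ passes, on each edge, first $B_e$ and then the slit. The fourteen circles $B_e,S_e$ then bound disjoint discs. Each of these discs meets $K_0$ twice. The disc of a side circle $B_e$ also meets $C\cup C'$ once, and the other discs miss $C\cup C'$.

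\begin{proposition}\label{prop:hyperbolic}
The link $L$ is hyperbolic.
\end{proposition}

\begin{proof}
We follow the construction of Agol and Thurston \cite[Appendix]{Lac2}. Cut $S^3\smallsetminus L$ along the plane and the fourteen discs. This gives two ideal polyhedra, each the mirror image of the other. Their ideal vertices are arcs of $L$ and are four-valent. Their faces form a checkerboard, with white faces in the plane and shaded faces in the discs. Each edge of the decomposition is surrounded by four dihedral angles.

Let $\Gamma$ be the plane graph with a vertex for each white face of one polyhedron and an edge for each ideal vertex. The faces of $\Gamma$ correspond to the shaded faces. Its vertices are the seven faces of $G$, the three vertices of $G$, and two regions $s_e,w_e$ for each side edge $e$, as in Figure~\ref{fig:graph}. Suppose the side edge $e$ runs counterclockwise from $u$ to $u'$ around $p\in\{f,f'\}$, follows the edge $e^-$, and has the face $q$ on its other side. Then $e$ contributes these faces to $\Gamma$:
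\[
(p,w_{e^-},u,q),\qquad (p,w_e,s_e,q),\qquad (s_e,u',w_e),\qquad (s_e,u',q).
\]
The middle edges contribute $(m_\pm,v_0,m'_\pm)$ and $(m_\pm,v_\pm,m'_\pm)$.

The edges of $\Gamma$ are of three kinds. Eight join the two faces beside an edge of $G$. Ten join a bigon of $G$ to one of its corners. For each side edge there are five more, namely $pw_e$, $w_es_e$, $w_eu'$, $s_eu'$ and $s_eq$. No two edges have the same ends, so $\Gamma$ is simple.

The diagonals of the quadrilateral faces are $\{p,u\}$, $\{w_{e^-},q\}$, $\{p,s_e\}$ and $\{w_e,q\}$. None is an edge of $\Gamma$. They are pairwise distinct, because each of $f,f'$ has three distinct corners and three distinct neighboring faces. So two vertices of $\Gamma$ lie on two common faces only if these are the two faces of an edge joining them. Hence $\Gamma$ is $3$-connected.

A simple $3$-connected plane graph has an orthogonal primal--dual circle packing \cite{BS}, a form of Andreev's theorem. So our polyhedron has the combinatorial type of a right-angled ideal hyperbolic polyhedron. Assigning the angle $\pi/2$ to every edge therefore gives an angled polyhedral decomposition of $M$, with angle sum $2\pi$ around each edge. An orientable $3$-manifold with such a decomposition is hyperbolic, whether or not the faces are glued by isometries \cite{Lac1}, \cite[Theorem~1.1]{FG}.
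\end{proof}

The involution $\rho$ permutes the sixteen components other than $K_0$ in eight pairs. Give the two members of each pair opposite signs.

\begin{definition}\label{def:knots}
Let $n\ge3$ be odd. Perform $\pm1/n$ surgery on each $B_e$ and $S_e$, using the chosen signs. These surgeries are twists along disjoint discs, each meeting $C\cup C'$ at most once. So the result is $S^3$, and $C\cup C'$ is still an unlink. Now perform $\pm1/n$ surgery on $C$ and $C'$, with respect to their new Seifert framings. The result is again $S^3$, and $K_n$ is the image of $K_0$.
\end{definition}

The exterior of $K_n$ is a Dehn filling of $M$. In terms of the meridians $\mu$ and longitudes $\lambda$ of $L$, the filling slopes are
\begin{equation}\label{eq:slopes}
\mu\pm n\lambda\ \text{ on $B_e$ and $S_e$},\qquad\qquad d\mu\pm n\lambda\ \text{ on $C$ and $C'$}.
\end{equation}
Here $d=1+n(\pm n\pm n\pm n)\ne0$, since each of the three side circles through $C$ or $C'$ changes its framing by $\pm n$. The map $\rho$ carries filling slopes to filling slopes, so it extends to an orientation-reversing involution of $(S^3,K_n)$. It acts on the plane of $K_0$ as a rotation, so it preserves the orientation of the knot. Thus $K_n$ is strongly positive amphicheiral.

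\section{The holonomy of the link}\label{sec:holonomy}

\subsection{The lift}
Let $\alpha_\infty$ be the lift of the holonomy of $M$ with trace $-2$ on the meridians of the six side circles $B_e$, and trace $+2$ on all other meridians.

\begin{lemma}\label{lem:lift}
Under $\alpha_\infty$, the longitude of each side circle $B_e$ has trace $+2$. The longitudes of the middle circles $B_e$, of the $S_e$, and of $C$ and $C'$ have trace $-2$. Every slope in \eqref{eq:slopes} has trace $-2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:parity} to the punctured disc bounded by each component. For a side circle $B_e$ the punctures are two meridians of $K_0$ and one of $C$ or $C'$, all of trace $+2$. For a middle circle or an $S_e$ they are two meridians of $K_0$. For $C$ or $C'$ they are three meridians of side circles, all of trace $-2$. This gives the traces of the longitudes. The last claim follows because $n$ is odd.
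\end{proof}

By Lemma~\ref{lem:filling}, $K_n$ is hyperbolic for large odd $n$, and its holonomy has a lift $\alpha_n$ with $\alpha_n\to\alpha_\infty$ on $\pi_1M$. This lift has trace $+2$ on the meridian of $K_n$, so it is the one that defines $\T_{K_n}$.

\subsection{Generators}
Return $L$ to its symmetric position. Let $Y$ be the part of $M$ above the plane and outside $U$, cut along the upper halves of the discs bounded by the $B_e$. It is simply connected and invariant under $R$ and $h$, and we use it as a base point.

For faces $p,q$ of $G$, let $\gamma_{pq}$ be the loop that goes down through $p$, crosses $r(Y)$, and comes up through $q$. Here $p$ and $q$ are crossed outside $U$. Orient each edge $e$ of $G$, with the middle edges pointing away from $v_0$. Let $\mu_e$ be the loop that follows $e$ along the top of $U$ and closes up in $Y$. If $p,q$ are the faces beside $e$, put $\lambda_e=\gamma_{pq}$. Then $\mu_e$ and $\lambda_e$ commute, and are a meridian and a longitude of $B_e$.

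Given a representation $\beta\colon\pi_1M\to\SL(\C)$, choose any $A_o\in\SL(\C)$ and set $A_p=A_o\,\beta(\gamma_{op})$. Then
\begin{equation}\label{eq:A}
\beta(\gamma_{pq})=A_p^{-1}A_q
\end{equation}
for all faces $p,q$. When the representation is understood, we write $\mu_e$ and $\lambda_e$ for their images. For the middle edges ending at $v_\pm$ we write $\mu_\pm$.

\subsection{Symmetry}
\begin{proposition}\label{prop:symmetry}
After conjugating $\alpha_\infty$ and choosing $A_o$ suitably, the following hold.
\begin{enumerate}
\item The matrix $\mu_+$ is real with trace $2$, and $\mu_-=\Theta\mu_+\Theta$.
\item There are $\varepsilon\in\{\pm1\}$ and $k\in\R$ with $|k|>1$ such that the following differences are scalar matrices:
\[
A_{m_+}-A_{m'_+}=A_{m_-}-A_{m'_-}=2\varepsilon,\qquad A_f-A_{f'}=2\varepsilon k .
\]
\item The matrices $A_{m_\pm}$ and $A_{m'_\pm}$ commute with $\mu_\pm$.
\end{enumerate}
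\end{proposition}

\begin{proof}
Consider all lifts of the symmetries in $\langle r,R,h\rangle$ to the universal cover of $M$. They form a group containing $\pi_1M$ as a normal subgroup. By Mostow--Prasad rigidity, the holonomy extends to a homomorphism from this group to $\operatorname{Isom}(\Hyp)$. A lift goes to an orientation-reversing isometry exactly when it reverses orientation.

Fix a lift $\widetilde Y$ of $Y$. We keep the names $R,h$ for the lifts that preserve $\widetilde Y$. Let $J_p$ be the lift of $r$ that fixes the face $p$ of $\widetilde Y$. These are involutions, $R$ commutes with $h$, and
\[
\gamma_{pq}=J_pJ_q,\qquad RJ_pR=J_{R(p)},\qquad hJ_ph=J_{h(p)},\qquad R\mu_\pm R=\mu_\pm,\qquad h\mu_+h=\mu_- .
\]

An orientation-reversing involution of $\Hyp$ is a reflection in a plane or in a point. A point reflection fixes no ideal point, so it commutes with no parabolic. Now $J_p$ commutes with $\mu_e$ for each edge $e$ of $p$. Also $R$ commutes with $\mu_+$, and $hR$ commutes with the longitude $J_fJ_o$. So $J_p$, $R$ and $hR$ all act as reflections in planes.

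The reflections $R$ and $hR$ commute, and they are distinct because $\mu_+\ne\mu_-$. We may therefore take $R$ to act on $\C\cup\{\infty\}$ by $z\mapsto\bar z$, and $h$ by $z\mapsto-z$. The matrices $\mu_\pm$ have trace $2$, so the relations $R\mu_+R=\mu_+$ and $h\mu_+h=\mu_-$ give (1).

Choose $A_o$ to represent $RJ_o$. By \eqref{eq:A}, each $A_p$ then represents $RJ_p$. This is a product of two reflections in planes, so $\tr A_p$ is real. Since $RJ_{R(p)}=(RJ_p)^{-1}$, we also have $A_{R(p)}=\pm A_p^{-1}$. We next determine these signs.

The longitude $A_{m_\pm}^{-1}A_{m'_\pm}$ of a middle circle is parabolic, and it equals $A_{m_\pm}^{-2}$ up to sign. So $A_{m_\pm}$ is parabolic with the same fixed point as $\mu_\pm$, which gives (3). Moreover $A_{m_\pm}^{-2}$ has trace $+2$, while the longitude has trace $-2$ by Lemma~\ref{lem:lift}. Hence
\[
A_{m'_\pm}=-A_{m_\pm}^{-1}.
\]
Write $A_{f'}=\delta A_f^{-1}$ with $\delta=\pm1$. Both $A_f^{-1}A_{m_+}$ and $A_{f'}^{-1}A_{m'_+}$ are longitudes of side circles, so
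\[
2=\tr\big(A_{f'}^{-1}A_{m'_+}\big)=-\delta\tr\big(A_fA_{m_+}^{-1}\big)=-2\delta .
\]
Thus $A_{f'}=-A_f^{-1}$. As $A+A^{-1}=\tr A$ in $\SL(\C)$, we obtain
\[
A_{m_\pm}-A_{m'_\pm}=\tr A_{m_\pm}\in\{\pm2\},\qquad A_f-A_{f'}=\tr A_f .
\]

The loop $\gamma_{ff'}$ is homologous to $\pm\mu_C\pm\mu_{C'}$, where $\mu_C,\mu_{C'}$ are meridians. No component of $L$ links both $C$ and $C'$, and $C$ does not link $C'$. So this class lies in the image of no peripheral subgroup, and $\alpha_\infty(\gamma_{ff'})=-A_f^{-2}$ is loxodromic. Since $\tr A_f$ is real, it follows that $|\tr A_f|>2$.

It remains to see that $\tr A_{m_+}=\tr A_{m_-}$. Conjugation by $\Theta$ takes $A_f$ to $\pm A_{f'}$ and $A_{m_+}$ to $\pm A_{m'_-}$. The two signs agree, because $A_f^{-1}A_{m_+}$ and $A_{f'}^{-1}A_{m'_-}$ both have trace $2$. The first sign is negative, because $\tr A_{f'}=-\tr A_f\neq0$. Hence $\tr A_{m_+}=-\tr A_{m'_-}=\tr A_{m_-}$. This proves (2).
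\end{proof}

\section{The top coefficient}\label{sec:top}

\subsection{A linear system}
Take a variable $\xi_u\in\C^2$ for each vertex $u$ of $G$ and a variable $\eta_p\in\C^2$ for each face $p$, and set $\xi_{v_0}=\eta_o=0$. Eight vector variables remain.

\begin{definition}\label{def:D}
Let $\beta\colon\pi_1M\to\SL(\C)$ be a representation. For an edge $e$ from $u$ to $u'$ with $\lambda_e=\gamma_{pq}$, consider the linear expression
\begin{equation}\label{eq:row}
(A_q-A_p)(\xi_u-\mu_e\xi_{u'})\;-\;A_p(\mu_e-1)A_p^{-1}(\eta_q-\eta_p).
\end{equation}
Let $\D(\beta)$ be the determinant of these eight expressions in the eight vector variables.
\end{definition}

Changing $A_o$ multiplies the block rows and the variables $\eta_p$ by matrices of determinant $1$. So $\D(\beta)$ depends only on $\beta$, and it is continuous in $\beta$. Exchanging $p$ and $q$ only changes the sign of \eqref{eq:row}, because $\mu_e$ commutes with $A_p^{-1}A_q$.

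\begin{proposition}\label{prop:top}
For large odd $n$, the knot $K_n$ has a Seifert surface $F$ of genus $6$ with
\[
\tau(N,F^+;\alpha_n)=P_n\,\D(\alpha_n)
\]
for some real number $P_n>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the surface.}
The surgeries on the $B_e$ put $\pm n$ full twists into each band of $F_G$, carrying $U$, $C$ and $C'$ along. The surgery on $S_e$ twists the two ends of the slit band around each other. The resulting tangle is the boundary of the uncut band with an annulus plumbed across it, and this annulus has $\pm n$ full twists. Plumb all six annuli on the lower side, inside $U$, and call the result $F$. Its first Betti number is $6+6$, so it has genus $6$.

The curves $C$ and $C'$ miss $F$. Within $U$ they are parallel to disjoint curves on the upper side $F^+$. So $F$ survives the last two surgeries and is a Seifert surface for $K_n$.

For a loop $\gamma$ and an integer $j\ne0$, put
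\[
c_j(\gamma)=\det\big(1+\alpha_n(\gamma)+\dots+\alpha_n(\gamma)^{|j|-1}\big).
\]
This is a real polynomial in $\tr\alpha_n(\gamma)$. It is nonzero when $\gamma$ is loxodromic.

\emph{Step 2: the curves $C$ and $C'$.}
Let $W\subset N$ come from a collar of $F^+$ inside $U$ that contains $C\cup C'$ in its middle level. Up to simple homotopy, $W$ is $F^+$ with the two filling solid tori attached along annuli. By \eqref{eq:slopes}, each annulus winds $|d|$ times around its solid torus. Thus
\[
\tau(W,F^+)=c_d(\gamma_C)\,c_d(\gamma_{C'}),
\]
where $\gamma_C,\gamma_{C'}$ are the cores. Let $N'$ be the closure of $N\smallsetminus W$, and let $F'=N'\cap W$. Excision and multiplicativity give $\tau(N,F^+)=\tau(W,F^+)\,\tau(N',F')$. The pair $(N',F')$ is the complement of $F$ before the last two surgeries, together with its upper side.

\emph{Step 3: the annuli.}
Let $N_G$ be the complement of $U$ after the surgeries on the $B_e$. It is a handlebody. It has a spine with one vertex above the plane, one vertex below, and an edge through each face of $G$. A spine for $N'$ has in addition, for each side edge, a loop $\gamma_e$ around the plumbed annulus. This loop is freely homotopic to the core of the solid torus filling $S_e$.

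A spine for $F'$ consists of $G$ and the six cores of the annuli. The annuli are attached below, so each edge $e$ of $G$ maps to the loop $\mu_e$ in $N_G$. The core of an annulus maps to a word $w\gamma_e^{\pm n}w'$, where $w$ and $w'$ lie in $N_G$. The boundary matrix of $(N',F')$ is therefore block triangular, and
\[
\tau(N',F')=\tau(N_G,G)\prod_{e\text{ side}}c_n(\gamma_e).
\]

\emph{Step 4: the graph.}
We compute $\tau(N_G,G)$ from the cochain complex of the mapping cone, which is legitimate because $\alpha_n$ is self-dual. A twisted $1$-cochain on the spine of $N_G$ assigns to the edge through $p$ an affine map $\zeta\mapsto A_p\zeta+\eta_p$. Its value on $\lambda_e=\gamma_{pq}$ is $A_p^{-1}(\eta_q-\eta_p)$. In $N_G$ we have $\mu_e=\lambda_e^{\pm n}$, so its value on $\mu_e$ is
\[
(\mu_e-1)(\lambda_e-1)^{-1}A_p^{-1}(\eta_q-\eta_p).
\]
Here $\lambda_e-1$ is invertible, because $\lambda_e$ is the core of a filling and so is loxodromic. A $0$-cochain $(\xi_u)$ on $G$ has coboundary $\xi_u-\mu_e\xi_{u'}$ on $e$.

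The $0$-cochains at the two vertices of the spine cancel against $\xi_{v_0}$ and $\eta_o$, with determinant $1$. So $\tau(N_G,G)$ is the determinant of the eight expressions
\[
(\xi_u-\mu_e\xi_{u'})-(\mu_e-1)(\lambda_e-1)^{-1}A_p^{-1}(\eta_q-\eta_p).
\]
Multiplying this expression by $A_p(\lambda_e-1)=A_q-A_p$ gives \eqref{eq:row}. Hence
\[
\tau(N_G,G)=\D(\alpha_n)\prod_e(2-\tr\lambda_e)^{-1}.
\]

\emph{Step 5: the sign.}
Steps 2--4 express $\tau(N,F^+)/\D(\alpha_n)$ as a product of sixteen nonzero factors, one for each filled component. Each factor is a real rational function of the trace of the corresponding core. The same function occurs for two components exchanged by $\rho$.

By Mostow--Prasad rigidity, $\alpha_n\circ\rho_*$ is conjugate to $\overline{\alpha_n}$ up to a character with values $\pm1$. The cores lie in $N$, so they are null-homologous, and this character is trivial on them. So two cores exchanged by $\rho$ have complex conjugate traces. The sixteen factors thus form eight conjugate pairs, and their product $P_n$ is positive.
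\end{proof}

\subsection{The factorization}
\begin{proposition}\label{prop:limit}
We have $\D(\alpha_\infty)=4^8(1-ka)(1+ka)$, where $k,a\in\R$ satisfy $|k|>1$ and $|a|\ge1$. In particular $\D(\alpha_\infty)<0$.
\end{proposition}

\begin{proof}
Normalize as in Proposition~\ref{prop:symmetry}, and write $\xi_\pm=\xi_{v_\pm}$.

Let $e$ be a side edge. The commuting parabolics $\mu_e$ and $\lambda_e$ have traces $-2$ and $+2$, so
\[
(\lambda_e-1)\mu_e=\mu_e(\lambda_e-1)=-(\lambda_e-1).
\]
Since $A_q-A_p=A_p(\lambda_e-1)$, the expression \eqref{eq:row} equals
\begin{equation}\label{eq:side}
-A_p(\mu_e-1)A_p^{-1}\Big[(\eta_q-\eta_p)+\tfrac12(A_q-A_p)(\xi_u+\xi_{u'})\Big].
\end{equation}
The matrix in front of the bracket has determinant $4$.

The six side edges are dual to a spanning tree on the seven faces. So the six brackets in \eqref{eq:side} can be used to eliminate the six variables $\eta_p$, with determinant $1$. Setting the brackets of the two edges of $o$ to zero gives
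\[
\eta_f-\eta_{f'}=-\tfrac12(A_f-A_{f'})(\xi_++\xi_-)=-\varepsilon k(\xi_++\xi_-).
\]
The brackets of the two side edges between $v_0$ and $v_\pm$ give
\[
\eta_{m_\pm}-\eta_f=-\tfrac12(A_{m_\pm}-A_f)\xi_\pm,\qquad
\eta_{m'_\pm}-\eta_{f'}=-\tfrac12(A_{m'_\pm}-A_{f'})\xi_\pm .
\]
Combining these with Proposition~\ref{prop:symmetry}(2),
\[
\eta_{m_\pm}-\eta_{m'_\pm}=-\varepsilon\xi_\pm+\varepsilon k\xi_\pm-\varepsilon k(\xi_++\xi_-)=-\varepsilon(\xi_\pm+k\xi_\mp).
\]

Now take the middle edge from $v_0$ to $v_\pm$, with $q=m_\pm$ and $p=m'_\pm$. By Proposition~\ref{prop:symmetry}(2) and (3), its expression \eqref{eq:row} becomes
\[
-2\varepsilon\mu_\pm\xi_\pm+\varepsilon(\mu_\pm-1)(\xi_\pm+k\xi_\mp)
=-\varepsilon(\mu_\pm+1)\Big[\xi_\pm-\tfrac k2(\mu_\pm-1)\xi_\mp\Big].
\]
Here we used $(\mu_\pm+1)(\mu_\pm-1)=2(\mu_\pm-1)$. The matrix in front again has determinant $4$. Therefore
\[
\D(\alpha_\infty)=4^8\det\begin{pmatrix}1&-\frac k2(\mu_+-1)\\[2pt]-\frac k2(\mu_--1)&1\end{pmatrix}.
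\]
By Proposition~\ref{prop:symmetry}(1) and Lemma~\ref{lem:squares}(1), this equals $4^8(1-ka)(1+ka)$, where $a$ is the upper left entry of $\mu_+-1$.

The parabolics $\mu_+$ and $\mu_-$ belong to different cusps, so they do not commute. The holonomy group is discrete and torsion-free, so it has no elliptic elements. Lemma~\ref{lem:squares}(2) now gives $|a|\ge1$.
\end{proof}

\begin{remark}
The involution used in Lemma~\ref{lem:squares} is the action of the half-turn $h$. So $1-ka$ and $1+ka$ are the contributions of its two characters. They play the part of the factors $Q(u,2)$ and $Q(u,-2)$ in \cite{Con}.
\end{remark}

\section{The sign}\label{sec:sign}

\begin{theorem}\label{thm:positive}
For all sufficiently large odd $n$, the knot $K_n$ is hyperbolic, strongly positive amphicheiral and of genus $6$. Its polynomial $\T_{K_n}$ has degree $22$ and negative top coefficient. Infinitely many of the $K_n$ are distinct.
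\end{theorem}

\begin{proof}
We saw in \S\S\ref{sec:link}--\ref{sec:holonomy} that $K_n$ is strongly positive amphicheiral, that it is hyperbolic for large odd $n$, and that $\alpha_n\to\alpha_\infty$. By Proposition~\ref{prop:limit}, $\D(\alpha_n)$ has negative real part for large odd $n$.

Proposition~\ref{prop:top} and Lemma~\ref{lem:top} then show that $g(K_n)=6$, that $\deg\T_{K_n}=22$, and that the top coefficient is $P_n\D(\alpha_n)$ with $P_n>0$. This coefficient is real because $K_n$ is amphicheiral \cite[Theorem~1.1]{DFJ}. Hence it is negative.

Finally, the lengths of the core geodesics tend to $0$ as $n\to\infty$, so infinitely many different knots occur.
\end{proof}

The proof for negative amphicheiral knots is a twisted version of the argument of Hartley and Kawauchi \cite{HK}, in which the symmetry provides a square root of the meridian. Here that square root is antilinear.

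\begin{theorem}\label{thm:negative}
Let $K$ be hyperbolic and negative amphicheiral. Then $\T_K(t)\le0$ for all real $t<0$. The top coefficient of $\T_K$ is positive if and only if $\deg\T_K\equiv2\pmod4$.
\end{theorem}

\begin{proof}
\emph{Step 1: a square root of the meridian.}
By Kawauchi \cite{Kaw}, a negative amphicheiral hyperbolic knot is strongly negative amphicheiral. So there is an orientation-reversing involution $\sigma$ of $(S^3,K)$ whose fixed set is two points of $K$. It acts freely on $X$, and we put $Z=X/\sigma$. A small meridian around a fixed point is rotated by a half-turn. So $\pi_1Z$ has an element $\delta\notin\pi_1X$ whose square is a meridian $\mu$.

The holonomy extends to $\pi_1Z$ by Mostow--Prasad rigidity. After conjugation, $\mu$ acts as $z\mapsto z+1$, and its orientation-reversing square root $\delta$ acts as $z\mapsto\bar z+\frac12$. Define an antilinear map of $\C^2$ by
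\[
B\zeta=\begin{pmatrix}1&\frac12\\0&1\end{pmatrix}\bar\zeta .
\]
Then $B^2=\alpha(\mu)$. The representations $\gamma\mapsto B\alpha(\gamma)B^{-1}$ and $\gamma\mapsto\alpha(\delta\gamma\delta^{-1})$ lift the same representation into $\PSL(\C)$. They agree on $\mu$, which generates $H_1(X)$, so they are equal.

\emph{Step 2: a quaternionic structure.}
Fix $t<0$ and put $B_t=|t|^{1/2}B$. Conjugation by $\delta$ preserves $\phi$, and $t$ is real, so
\[
B_t\,\alpha_t(\gamma)\,B_t^{-1}=\alpha_t(\delta\gamma\delta^{-1}),\qquad B_t^2=-\alpha_t(\delta^2).
\]
Lift a cell structure from $Z$ to $X$ and to the universal cover $\widetilde X$. The twisted chain complex is the space of coinvariants of $C_*(\widetilde X)\otimes\C^2$ under the diagonal action of $\pi_1X$. On it, the formula $j(c\otimes\zeta)=\delta c\otimes B_t\zeta$ defines an antilinear chain map with $j^2=-1$. So it is a complex of vector spaces over the quaternions.

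Suppose this complex is acyclic. For each cell of $Z$ choose a lift $c$, and put $b_i=c\otimes\zeta_i$, where $\zeta_1,\zeta_2$ is the standard basis of $\C^2$. The cell contributes the basis vectors $b_1,b_2,\delta c\otimes\zeta_1,\delta c\otimes\zeta_2$. Replacing the last two by $jb_1,jb_2$ is a change of basis of determinant $|t|>0$. Reordering to $b_1,jb_1,b_2,jb_2$ contributes one sign for each cell of $Z$. The number of cells is even, since $\chi(Z)=0$, so these signs cancel.

Now split the complex over the quaternions. In the new bases, its torsion is an alternating product of determinants of invertible quaternionic matrices, viewed as complex matrices. Such determinants are positive. Therefore $\tau(X;\alpha_t)>0$ whenever the complex is acyclic, which is the case for all but finitely many $t<0$.

\emph{Step 3: conclusion.}
The exponent $l$ in \eqref{eq:def} is odd, so $\T_K(t)\le0$ for all $t<0$, by continuity. Write the top term of $\T_K$ as $b\,t^s$, so that $\deg\T_K=2s$ by symmetry. Letting $t\to-\infty$ gives $(-1)^sb<0$. Hence $b>0$ if and only if $s$ is odd.
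\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:invertible}]
If $K_n$ were invertible, it would be negative amphicheiral. Since $22\equiv2\pmod4$, Theorem~\ref{thm:negative} would make its top coefficient positive, contrary to Theorem~\ref{thm:positive}.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}
Is there a negative amphicheiral hyperbolic knot for which $\deg\T_K$ is divisible by $4$? By Theorem~\ref{thm:negative}, these are exactly the negative amphicheiral knots with negative top coefficient.
\end{question}

\begin{question}
What are the smallest genus and the smallest crossing number of an amphicheiral knot with negative top coefficient? Can such a knot be alternating?
\end{question}

\begin{question}
Our knots are invariant under a rotary reflection of order $2$. Does a negative top coefficient occur with a rotary reflection of order $2^s$ for every $s$? For $s\ge2$ the quotient tower of \cite{Con} is available for the knot itself, and one could ask at which levels of the tower the sign can change.
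\end{question}

\end{document}
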